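\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{GENERIC DUPIN SUBMANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53B25; Secondary 53A20, 53C42, 14M12}
\keywords{Dupin submanifolds, Veronese embeddings, taut and tight immersions,
Lie sphere geometry}

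\begin{abstract}
We prove that a spherical Dupin submanifold of codimension at least three whose
second fundamental form is generic at one point is part of a linear projection of
the Veronese embedding of a real projective space. The number of principal
curvatures is arbitrary. We obtain similar classifications for weakly
$k$-umbilical submanifolds and for Dupin hypersurfaces with one multiple principal
curvature, and we extend the local part of the Little--Pohl theorem on tight
immersions from the maximal codimension to every codimension at least four.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:M^n\to\Sp^{n+p}$ be an isometric immersion with shape operators $A_\xi$.
Manifolds are assumed to be connected and maps to be $C^\infty$. A
\emph{curvature submanifold} of $f$ is a submanifold $\Sigma\subset M$, together
with a parallel unit normal field $\xi$ of $f$ along it, such that each tangent
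space of $\Sigma$ is an eigenspace of $A_\xi$. The immersion is \emph{Dupin} if the
corresponding principal curvature is constant along every curvature submanifold
(Pinkall \cite{Pi2}). A compact submanifold of the sphere is \emph{taut} if its
nondegenerate height functions are perfect over $\mathbb{Z}_2$. Taut submanifolds
are Dupin \cite{Pi2}, and Wiesendorf \cite{Wi} has recently proved the converse for
compact embedded submanifolds. We refer to \cite{Ce2} for a survey.

Di Scala and de Freitas \cite{DF} classified the Dupin submanifolds of codimension
$p\geq2$ having exactly two principal curvatures in each normal direction. Up to
conformal transformations, they are pieces of the standard embeddings of the
projective planes. The proof rests on the classification of Dupin hypersurfaces
with three principal curvatures by Pinkall \cite{Pi1} and Cecil--Jensen \cite{CJ}.
With more principal curvatures that route is not available. The known local
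results in arbitrary dimension require special structure, such as constant Lie
curvatures \cite{CCJ,LC} or a flat normal bundle \cite{DFT}.

The Veronese embeddings also appear at the other extreme of the theory. Kuiper
\cite{Ku} showed that a substantial tight immersion of $M^n$ into Euclidean space
has codimension at most $n(n+1)/2$. If equality holds, the immersion is
projectively equivalent to the Veronese embedding of $\mathbb{RP}^n$. This is due to
Kuiper for $n=2$ and to Little and Pohl \cite{LP} in general. See Carter--West
\cite{CW} for the taut case, and Sasaki \cite{Sa} and Niebergall--Thorbergsson
\cite{NT} for local approaches. In maximal codimension every symmetric operator
occurs as a shape operator.

Our purpose is to show that neither the restriction to two principal curvatures nor
the maximality of the codimension is essential. Three shape operators in general
position at a single point already force a Dupin submanifold to come from the
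Veronese embedding.

To make this precise, fix $x\in M$. For $y=(\xi,\mu)$ in the complexification of
$N_fM(x)\oplus\R$, let $A_y=A_\xi-\mu I$ act on $T_xM\otimes\C$, and put
\[
Y_r=\{y:\dim\ker A_y\geq r\}.
\]
We say that $f$ is \emph{generic at} $x$ if $n\geq2$ and
\begin{equation}\label{gen}
Y_1\text{ is irreducible},\qquad\codim Y_2\geq3,\qquad\codim Y_3\geq4,
\end{equation}
the empty set having infinite codimension.

\begin{remark}
Symmetric matrices of corank at least $r$ have codimension $r(r+1)/2$. By
Bertini's theorem, for every $n\geq2$ and $p\geq3$ condition \eqref{gen} therefore
holds for all second fundamental forms outside a proper algebraic subset. It holds,
for instance, as soon as there are three normal vectors for which the surface
\[
\det(t_1A_{\xi_1}+t_2A_{\xi_2}+t_3A_{\xi_3}-\mu I)=0
\]
in $\mathbb{CP}^3$ has no singularities other than isolated double points. It also
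holds at every point of the surfaces classified in \cite{DF}.
\end{remark}

We next describe the models. Let $\F=\R,\C$ or $\mathbb{H}$ and $m=\dim_\R\F$. A
\emph{Veronese projection} of $\mathbb{FP}^k$ is a map
\[
\varphi[v]=[q_0(v):\dots:q_N(v)]\in\mathbb{RP}^N,
\]
where the $q_i$ are Hermitian forms on $\F^{k+1}$ (quadratic forms if $\F=\R$).
Thus $\varphi$ is the standard embedding $[v]\mapsto[vv^*]$ followed by a linear
map. A \emph{piece} of $\varphi$ is the image of an open set on which $\varphi$ is
an embedding. We call $\varphi$ \emph{spherical} if $q_0$ is positive definite and
\begin{equation}\label{sos}
q_0^2=q_1^2+\dots+q_N^2,
\end{equation}
and we then regard it as the map $(q_1,\dots,q_N)/q_0$ into $\Sp^{N-1}$. Our main
result is the following.

\begin{theorem}\label{main}
Let $f:M^n\to\Sp^{n+p}$ be a Dupin isometric immersion that is generic at some
point. Then there is a spherical Veronese projection
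$\varphi:\mathbb{RP}^n\to\Sp^{n+p}$ such that $f(M)\subset\varphi(\mathbb{RP}^n)$.

Conversely, a spherical Veronese projection is Dupin wherever it is an immersion.
\end{theorem}

In the compact case, the second fundamental form at one point thus determines the
topology.

\begin{theorem}\label{taut}
Let $M^n\subset\Sp^{n+p}$ be a compact taut submanifold that is generic at some
point. Then $M$ is diffeomorphic to $\mathbb{RP}^n$ and is embedded by a spherical
Veronese projection.

Conversely, every injective spherical Veronese projection is a taut embedding.
\end{theorem}

\begin{remark}
In contrast with \cite{DF}, one cannot conclude that $f$ is conformally congruent
to the standard embedding. Example \ref{ex1} gives taut embeddings of smaller
codimension that are generic everywhere. Example \ref{ex2} shows that the bound on
$Y_2$ in \eqref{gen} cannot be lowered.
\end{remark}

The complex and quaternionic projective spaces correspond to multiple principal
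curvatures. Following \cite{DF}, call $f$ \emph{weakly $k$-umbilical} if no shape
operator has more than $k$ distinct eigenvalues. Let $n=mk$ with $k\geq2$. We say
that $f$ is \emph{$\F$-generic at} $x$ if some isometry $T_xM\cong\F^k$ makes all
shape operators at $x$ $\F$-linear, and the sets $Y_r=\{y:\dim\ker A_y\geq mr\}$
satisfy
\begin{equation}\label{Fgen}
Y_1\text{ is irreducible},\qquad\codim Y_2\geq m+2,\qquad\codim Y_3\geq m+3.
\end{equation}
For $\F=\R$ this is \eqref{gen}. In the other two cases no Dupin hypothesis is
needed.

\begin{theorem}\label{umb}
Let $\F=\C$ or $\mathbb{H}$, and let $f:M^{mk}\to\Sp^{mk+p}$ be a weakly
$k$-umbilical isometric immersion that is $\F$-generic at $x$. Then $f$ maps a
neighborhood of $x$ onto a piece of a spherical Veronese projection of
$\mathbb{FP}^k$. Conversely, every such piece is weakly $k$-umbilical.
\end{theorem}

We now turn to hypersurfaces, using the language of Lie sphere geometry
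\cite{Ce1}. Oriented hyperspheres of $\Sp^d$ are the points of the Lie quadric
$Q^{d+1}\subset\mathbb{P}(\R^{d+3}_2)$, and a hypersurface is described by its
Legendre lift $\lambda$, a family of lines on $Q^{d+1}$. Suppose that $\lambda$ is
proper Dupin, with one curvature sphere of multiplicity $\nu\geq2$ and $n\geq2$
simple ones, so that $d=n+\nu+1$. The multiple curvature sphere factors locally
through a spacelike immersion $[z]:M^n\to Q^{d+1}$ of its space of leaves. The
hypersurface is an open part of the \emph{envelope} of this family of spheres,
which consists of the lines $[z(x),y]$ with $y$ null and orthogonal to $z(x)$ and
$z_*T_xM$.

Let $\cC$ be the cone of all complex null vectors $y$ orthogonal to $z(x)$ and
$z_*T_xM$, and let $A_y$ be the Hessian of $\la y,z\ra$ at $x$. We call $[z]$
\emph{generic at} $x$ if the resulting sets $Y_r\subset\cC$ satisfy \eqref{gen},
with codimensions taken in $\cC$.

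\begin{theorem}\label{hyp}
Let $\lambda$ be a proper Dupin hypersurface with one multiple curvature sphere
$[z]$ and $n\geq2$ simple ones. If $[z]$ is generic at $x$, then near $x$ it
parametrizes a piece of a Veronese projection of $\mathbb{RP}^n$, given by a
quadratic map $q:\R^{n+1}\to\R^{d+3}_2$ with $\la q,q\ra=0$.

Conversely, the envelope of any spacelike piece of such a map is Dupin on the open
set where it has $n+1$ distinct curvature spheres.
\end{theorem}

Finally, the method applies to tight immersions. These have the \emph{two-piece
property}: the inverse image of every closed half-space is connected.

\begin{theorem}\label{tight}
Let $f:M^n\to\R^{n+p}$, $n\geq2$, be an immersion of a compact manifold with the
two-piece property. Suppose that at a point $x$ some shape operator is definite and
the sets $Y_r=\{\xi\in N_fM(x)\otimes\C:\dim\ker A_\xi\geq r\}$ satisfy
\eqref{gen}. Then $f$ maps a neighborhood of $x$ onto a piece of a Veronese
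projection of $\mathbb{RP}^n$.
\end{theorem}

Here \eqref{gen} holds for a general second fundamental form whenever $p\geq4$. If
$f$ is substantial and $p=n(n+1)/2$, it holds at every point having a definite
shape operator, because $\xi\mapsto A_\xi$ is bijective there \cite{Ku}. That case
is the local part of the Little--Pohl theorem.

\begin{remark}
For $n\geq3$ we have $0\in Y_3$, so Theorem \ref{main} says nothing in codimension
two. We do not know whether it has an analogue there. Nor do we classify the Dupin
submanifolds that are nowhere generic, among which are those with flat normal
bundle.
\end{remark}

All five theorems follow from one rigidity statement in projective differential
geometry, Theorem \ref{rig} below. Its proof runs as follows.
\begin{enumerate}
\item We write the submanifold as a graph and compare it with a Veronese projection
having the same $2$-jet. The leading term $H$ of the difference satisfies linear
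equations with constant coefficients.
\item The tangent hyperplanes of the osculating paraboloid form a determinantal
hypersurface, on which $H$ defines a rational function. The linear equations place
this function in the ideal of submaximal minors, away from a small subset.
\item That ideal is Cohen--Macaulay, and genericity says that the subset is small
enough to be ignored. It follows that $H$ has degree at most four and can be
removed by changing the Veronese projection.
\item The absence of solutions of degree five gives a differential inequality,
which forces the two graphs to coincide.
\end{enumerate}
Comparing a submanifold with a model order by order is a standard idea in
projective rigidity; see Landsberg \cite{La}. Deformations of the determinant
hypersurface were studied through its dual variety by Landsberg, Manivel and
Ressayre \cite{LMR}. In those works the model is homogeneous, whereas our models in
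general have no symmetry.

\section{Preliminaries}

The first subsection collects the algebra that we need. The second one expresses
the Dupin condition in projective terms and verifies it for Veronese projections.

\subsection{Linear families of Hermitian matrices}\label{alg}

According as $\F=\R,\C$ or $\mathbb{H}$, the complexification of $\Herm_r(\F)$ is
the space of symmetric $r\times r$ matrices, of all $r\times r$ matrices, or of
skew-symmetric $2r\times2r$ matrices. In the last case $\det$ will mean the
Pfaffian (the Moore determinant), and rank will mean half the usual rank. As an
operator on $\F^r\otimes_\R\C$, an element of corank $j$ has a kernel of dimension
$mj$, and its determinant is $\det^m$. Elements of equal rank are congruent under
the complexification of $GL_r(\F)$. We use two classical facts.

\begin{enumerate}[(a)]
\item For $r\geq3$, the first partial derivatives of $\det$ generate a perfect
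ideal of codimension $m+2$, whose zeros are the elements of corank at least two
(Kutz \cite{Kz}, Gulliksen--Neg\aa rd \cite{GN}, J\'ozefiak--Pragacz \cite{JP}).
\item If the extension of a perfect ideal of grade $g$ to a Noetherian algebra is
proper and has grade at least $g$, then it is perfect of grade $g$
\cite[Theorem 3.5]{BV}. If the algebra is Cohen--Macaulay, the extended ideal
therefore has no embedded primes.
\end{enumerate}

Let $T=\F^k$, $k\geq2$, with its real inner product. Let $W$ be a real vector
space, and let $y\mapsto A_y$ be a linear map $W^*\to\Herm_k(\F)$ such that $A_e=I$
for some $e\in W^*$. Define $\alpha:T\times T\to W$ by
$y(\alpha(X,X'))=\la A_yX,X'\ra$. For a map $H$ with values in $W$ we write
$H_y=y\circ H$. All these objects are extended complex linearly or bilinearly.

We fix a cone
\[
\cC=\C e\oplus\cC'\subset W^*_\C,
\]
where $\cC'$ is either a linear complement of $\C e$, or the null cone of a
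nondegenerate quadratic form on such a complement. In the second case the
complement must have dimension at least four. Put
\[
P(y)=\det A_y,\qquad Y_r=\{y\in\cC:\dim\ker A_y\geq mr\},\qquad Y=Y_1,
\]
and $Y^\circ=\{y\in Y:\partial_eP(y)\neq0\}$. Real points of $Y\setminus Y_2$ lie
in $Y^\circ$, because $A_y$ is diagonalizable there. We call $(A,\cC)$
\emph{generic} if $Y^\circ\neq\emptyset$ and \eqref{Fgen} holds, with codimensions
taken in $\cC$.

For $y\in Y^\circ$, zero is an eigenvalue of $A_y$ of algebraic multiplicity $m$.
Hence $E_y=\ker A_y$ is the whole generalized eigenspace, and so it is a
nondegenerate subspace of dimension $m$. Since $k\geq2$, no multiple of $e$ lies in
$Y^\circ$. Thus $\cC$ is smooth along $Y^\circ$, and $Y^\circ$ is locally the graph
$\{\eta+\kappa(\eta)e\}$ of a holomorphic function $\kappa$ on $\cC'$.

Let $\cR$ be the coordinate ring of $\C\times T_\C\times\cC$, whose points we
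denote by $(c,b,y)$. It is a graded Cohen--Macaulay domain. Consider
\begin{equation}\label{bord}
\mathcal{A}=\begin{pmatrix}c&b^*\\ b&A_y\end{pmatrix},\qquad
\Delta=\det\mathcal{A}=P(y)\bigl(c-\la b,A_y^{-1}b\ra\bigr).
\end{equation}
Let $J\subset\cR$ be the ideal generated by the first partial derivatives of $\det$
on $\Herm_{k+1}(\F)$, evaluated at $\mathcal{A}$. These generators have degree $k$,
and $J$ contains $\Delta$ and $P=\partial_c\Delta$.

\begin{lemma}\label{ass}
Let $(A,\cC)$ be generic and $N\geq1$. Then the zero set of every associated prime
of the ideal $(\Delta)+P^NJ$ contains a point with $y\in Y^\circ$.
\end{lemma}

\begin{proof}
Let $V_1=\{\Delta=P=0\}$ and let $V_2\subset V_1$ be the zero set of $J$. Both lie
over $Y$. Every component of $V_1$ has codimension at most $2$, and by (a) every
component of $V_2$ has codimension at most $m+2$.

Fix $y\in Y_r\setminus Y_{r+1}$. After a congruence and an invertible polynomial
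change of the coordinates $(c,b)$, the matrix $\mathcal{A}$ becomes the direct sum
of an identity matrix and
\[
\begin{pmatrix}c'&b'^*\\ b'&0\end{pmatrix},\qquad c'\in\C,\quad
b'\in\F^r\otimes_\R\C.
\]
If $r=1$, the fiber of $V_1$ over $y$ is $\{\la b',b'\ra=0\}$, of codimension $1$,
and the fiber of $V_2$ is $\{c'=0,\ b'=0\}$, of codimension $m+1$. If $r=2$, the
fiber of $V_2$ has positive codimension, as it contains no point with $b'$ real and
nonzero.

Combining this with \eqref{Fgen}, we see that the parts of $V_1$ and $V_2$ over any
proper closed subset of $Y$ have codimension at least $3$ and $m+3$, respectively.
Hence all components of $V_1$ and $V_2$ dominate $Y$, and their codimensions are
exactly $2$ and $m+2$. It follows that $\Delta,P^N$ is a regular sequence. By this
and by (b), neither $(\Delta,P^N)$ nor $J$ has embedded primes. The exact sequence
\[
0\longrightarrow\cR/J\xrightarrow{\ P^N\ }\cR/\bigl((\Delta)+P^NJ\bigr)
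\longrightarrow\cR/(\Delta,P^N)\longrightarrow0
\]
now shows that each associated prime of the middle term defines a component of
$V_1$ or $V_2$.
\end{proof}

\begin{lemma}\label{deg}
Let $h$ be a polynomial on an $m$-dimensional complex vector space with a
nondegenerate symmetric bilinear form. Suppose that $m=1$ and $\deg h\leq2d$, or
that $m>1$ and $\partial_v^{d+1}h=0$ for all null vectors $v$. Then $h(\zeta)$ is a
polynomial of degree at most $d$ in the coordinates of $\zeta$ and the quantity
$\la\zeta,\zeta\ra$.
\end{lemma}

\begin{proof}
This is clear for $m=1$. For $m>1$ we may assume that $h$ is homogeneous and
nonzero. Write $h=\la\zeta,\zeta\ra^lh'$ with $h'$ not divisible by
$\la\zeta,\zeta\ra$. Choose a null vector $v\neq0$ with $h'(v)\neq0$, and $\zeta$
with $\la\zeta,v\ra\neq0$. Then $h(\zeta+tv)$ has degree $l+\deg h'$ in $t$, so
$l+\deg h'\leq d$.
\end{proof}

\subsection{Dupin covectors and Veronese projections}

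Let $u:T\to W$ be a smooth germ at the origin with
\begin{equation}\label{jet}
u(x)=\alpha(x,x)+O(|x|^3).
\end{equation}
Then $D^2u_e(x)$ is positive definite for small $x$. A nonzero $y\in W^*$
determines a hyperplane of $T\times W$ tangent to the graph of $u$ at $(x,u(x))$,
namely the one whose equation has $W$-component $y$. We say that $u$ satisfies
\emph{condition} (D) at $(x,y)$ if $E=\ker D^2u_y(x)$ has dimension $m$ and
\[
\begin{array}{lll}
D^3u_y(x)(v,v,v)=0&\text{for all }v\in E,&\text{if }m=1,\\[2pt]
D^3u(x)(v,v,v)=0&\text{for all }v\in E_\C\text{ with }D^2u_e(x)(v,v)=0,
&\text{if }m>1.
\end{array}
\]
We call $y_0\in W^*$ a \emph{Dupin covector} of $u$ if there is a smooth germ
$y(x)$, with $y(0)=y_0$, such that (D) holds at $(x,y(x))$ for all small $x$.

\begin{lemma}\label{contact}
Suppose that $\ker D^2u_y(x)$ has dimension $m$, and that the hyperplane determined
by $(x,y)$ is tangent to the graph along an $m$-dimensional submanifold $\Sigma$
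through $(x,u(x))$. If $m>1$, suppose also that $\Sigma$ is the diffeomorphic image
of an open subset of a round sphere under a projective linear map. Then {\rm(D)}
holds at $(x,y)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the projection to $T$ of a curve in $\Sigma$. Then $Du_y(\gamma)$
is constant. Differentiating twice gives
\[
D^2u_y(\gamma',\cdot)=0,\qquad
D^3u_y(\gamma',\gamma',\cdot)+D^2u_y(\gamma'',\cdot)=0.
\]
Thus the tangent space of $\Sigma$ projects onto $E$, and
$D^3u_y(\gamma',\gamma',\gamma')=0$. This settles the case $m=1$.

If $m>1$, stereographic coordinates $t\in\R^m$ centered at our point give a
parametrization $(x(t),w(t))$ of $\Sigma$ whose homogeneous coordinates are linear
in $(1,t,\la t,t\ra)$. Its complexification maps each null line $\C t$ into a
straight line. The identity $u(x(t))=w(t)$ holds for Taylor series, so it can be
restricted to such a line. We obtain $D^2u(x)(v,v)=0$ and $D^3u(x)(v,v,v)=0$ for
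$v=x'(0)t$. These vectors $v$ form a nondegenerate quadric cone in $E_\C$ on which
$D^2u_e(x)$ vanishes. This cone is therefore the null cone of $D^2u_e(x)$ in
$E_\C$.
\end{proof}

\begin{lemma}\label{ver}
Suppose that the graph of $u$ is a piece of a Veronese projection of
$\mathbb{FP}^k$. Then $\dim\ker D^2u_y(x)$ is always divisible by $m$, and {\rm(D)}
holds at $(x,y)$ whenever it equals $m$.
\end{lemma}

\begin{proof}
An affine equation of a hyperplane pulls back to $q/q_0$, where $q$ is a Hermitian
form. The hyperplane is tangent at $[v]$ if and only if $v\in\ker q$. The Hessian
there is a nonzero multiple of the form induced by $q$ on $\F^{k+1}/v\F$. Its
kernel is thus the tangent space of the projective subspace $\mathbb{P}(\ker q)$,
along which the hyperplane is tangent. The standard embedding maps projective lines
to round $m$-spheres, so Lemma \ref{contact} applies.
\end{proof}

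\begin{lemma}\label{sph}
Let $\varphi$ be a Veronese projection of $\mathbb{FP}^k$ having a piece contained
in the unit sphere $\Sp^{N-1}\subset\R^N$. Then the following hold.
\begin{enumerate}[(i)]
\item $\varphi$ is spherical, after changing the sign of all $q_i$ if necessary.
\item The fibers of $\varphi$ are projective subspaces, and $\ker\varphi_*$ is
everywhere the tangent space of the fiber.
\item If $\F=\R$, the image of $\varphi$ contains all real points of its Zariski
closure $Z$ outside a proper algebraic subset of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identity \eqref{sos} holds on an open set, hence everywhere. For $z\in\Sp^{N-1}$
put $q_z=q_0-\sum z_iq_i$. Wherever $q_0\neq0$ we have
\begin{equation}\label{dist}
q_z=\tfrac12\,q_0\,|\varphi-z|^2.
\end{equation}
Take $[v]$ in the domain of the given piece and $z=\varphi[v]$. We may assume
$q_0(v)>0$. By \eqref{dist}, $q_z$ is positive semidefinite with kernel $v\F$. By
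\eqref{sos}, a zero of $q_0$ is a zero of all $q_i$, hence of $q_z$, and so lies in
$v\F$. Therefore $q_0$ is positive definite, which proves (i).

Now every $q_z$ is semidefinite, so $\varphi^{-1}(z)=\mathbb{P}(\ker q_z)$. At a
point of this fiber the Hessian of $\frac12|\varphi-z|^2$ is $|\varphi_*|^2$. This
proves (ii).

For (iii), consider the complexified map $\mathbb{CP}^k\dashrightarrow Z$, which is
generically finite. If $[v]$ above is chosen generally, then $z$ is a smooth point
of $Z$ and its number of preimages is the degree of the map. The hyperplane
defining $q_z$ contains $T_zZ$, so it is tangent at each preimage. Hence each
preimage lies in $\ker q_z\otimes\C=\C v$. The map is thus birational, and its
inverse is defined over $\R$.
\end{proof}

\section{Proofs}

We keep the notation of the previous section. The heart of the paper is the
following solution of the linearized problem.

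\begin{proposition}\label{lin}
Let $(A,\cC)$ be generic, and let $H:T\to W$ be a homogeneous polynomial map of
degree $j\geq3$. Suppose that, for all $y$ in a Zariski dense subset of $Y^\circ$,
\begin{equation}\label{L}
\begin{array}{lll}
\partial_v^3H_y=0&\text{for all }v\in E_y,&\text{if }m=1,\\[2pt]
\partial_v^2H_y=0\text{ and }\partial_v^3H=0&\text{for all null }v\in E_y,
&\text{if }m>1.
\end{array}
\end{equation}
Then $H=0$ if $j\geq5$, and otherwise
\[
H(X)=\begin{cases}\ell(X)\alpha(X,X)-2\alpha(X,\beta(X))&\text{if }j=3,\\
S(X)\alpha(X,X)&\text{if }j=4,\end{cases}
\]
where $\ell$ is a real linear form, and $S$ and the real components of
$\beta:T\to T$ are Hermitian forms.
\end{proposition}

\begin{proof}
Conditions \eqref{L} express the vanishing of algebraic sections of vector bundles
over $Y^\circ$. They therefore hold on all of $Y^\circ$.

\emph{Step 1. If $m=1$, then $\partial_v^5H_e=0$ for all $y\in Y^\circ$ and
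$v\in E_y$.}

Let $y(t)$ be a holomorphic curve in $Y^\circ$, and let $v(t)$ span $E_{y(t)}$.
Differentiating $\partial_v^3H_y=0$ in $t$ and applying $\partial_v$, we get
\[
\partial_v^4H_{y'}=-3\,\partial_{v'}\partial_v^3H_y=0.
\]
Repeating the operation gives
$\partial_v^5H_{y''}=-4\,\partial_{v'}\partial_v^4H_{y'}=0$. Thus the linear space
$U_y=\{a\in W^*_\C:\partial_v^5H_a=0\}$ contains $y$, as well as the first and
second derivatives at $y$ of all curves in $Y^\circ$.

Suppose that $e\notin U_y$ for some $y$, and hence for all $y$ in an open set. For
each such $y=\eta+\kappa(\eta)e$, choose a linear form that vanishes on $U_y$ and
equals $1$ on $e$. It shows that $\kappa$ agrees to second order at $\eta$ with a
linear function. If $\cC'$ is a vector space, the Hessian of $\kappa$ vanishes and
$\kappa$ is linear. If $\cC'$ is a null cone, parametrize its lines by
$\eta=(1,t,\la t,t\ra)$, with $t\in\C^\nu$ and $\nu\geq2$. The Hessian of $\kappa$
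in $t$ is then everywhere a multiple of $\la\,,\ra$. The factor is constant because
$\nu\geq2$, so $\kappa$ is again linear in $\eta$.

In both cases the irreducible variety $Y$ lies in a hyperplane not containing $e$.
For $y\in Y^\circ$, the polynomial $s\mapsto P(y+se)$ then has $0$ as its only
root. This is impossible, since that root is simple and the degree is $k\geq2$.

\emph{Step 2. Put $X=-A_y^{-1}b$ and}
\[
G=P(y)\,H_y(X)\in\cR[1/P].
\]
\emph{Then $G$ coincides on $\{\Delta=0,\ P\neq0\}$ with an element of $J$.}

Choose $N\geq1$ with $P^NG\in\cR$. We show that $P^NG\in(\Delta)+P^NJ$. An element
belongs to an ideal if it does so locally at each associated prime. By Lemma
\ref{ass} and faithful flatness, it is enough to work in the ring of holomorphic
germs at a point lying over $Y^\circ$.

Near such a point write $y=\bar y+se$ with $\bar y\in Y^\circ$, and let $\pi$ be
the orthogonal projection onto $E_{\bar y}$. Since $A_y=A_{\bar y}+sI$, we have
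\[
P=hs,\qquad A_y^{-1}=s^{-1}\pi+B,
\]
where $h$ is a unit and $B$ is holomorphic. With $b_1=\pi b$ and
$c_1=c-\la b,Bb\ra$, formula \eqref{bord} becomes
\[
\Delta=h\bigl(sc_1-\la b_1,b_1\ra\bigr).
\]
The derivatives of $\Delta$ with respect to $c$, $b$ and $s$ belong to $J$. Taking
them in this order, we find that $J$ contains $s$, the coordinates of $b_1$, and
$c_1$.

Put $\zeta=b_1/s\in E_{\bar y}$. Then $X=-\zeta-Bb$ and
\begin{equation}\label{G}
G=h\bigl(s\,H_{\bar y}(-\zeta-Bb)+s^2H_e(-\zeta-Bb)\bigr).
\end{equation}
By \eqref{L}, Step 1 and Lemma \ref{deg}, the two values of $H$ in \eqref{G} are
polynomials in $(\zeta,\la\zeta,\zeta\ra)$ of degrees at most $1$ and $2$,
respectively. Using a holomorphic orthonormal frame of $E_{\bar y}$, we can take
their coefficients to be holomorphic in $\bar y$ and $Bb$. After inverting $s$ we
have
\[
s\cdot\bigl(1,\zeta,\la\zeta,\zeta\ra\bigr)\equiv(s,b_1,c_1)\pmod\Delta.
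\]
Hence $G$ is congruent to a holomorphic germ $g\in(s,b_1,c_1)\subset J$. Since $s$
is not a zero divisor modulo $\Delta$, the holomorphic germ $P^NG-P^Ng$ is
divisible by $\Delta$, as required.

\emph{Step 3. Conclusion.}

The function $G$ is homogeneous of degree $k+1$, and $J$ is generated in degree
$k$. On $\{\Delta=0,\ P\neq0\}$, therefore, $G$ is a combination of the generators
whose coefficients are linear forms in $(c,b,y)$. This set is parametrized by the
pairs $(X,y)\in T_\C\times\cC$ with $P(y)\neq0$, through
\[
b=-A_yX,\qquad c=\la A_yX,X\ra.
\]
Differentiate \eqref{bord} with respect to $c$, to $b$, and to the lower right
block in the direction of a Hermitian matrix $S'$. On our set the results are $P$,
$2PX$ and $P\la S'X,X\ra$. Dividing by $P$, we obtain
\[
H_y(X)=p_0(X)\la A_yX,X\ra-2\la A_yX,p_1(X)\ra+y(p_2(X)),
\]
where each component of $p_0,p_1,p_2$ is a complex linear combination of $1$,
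linear forms and Hermitian forms. Both sides are linear in $y$, and
$\cC\setminus Y$ spans $W^*_\C$. Thus
\[
H(X)=p_0(X)\alpha(X,X)-2\alpha(X,p_1(X))+p_2(X).
\]
The statement follows by taking the real part of the terms of degree $j$.
\end{proof}

We can now prove the rigidity statement announced in the introduction.

\begin{theorem}\label{rig}
Let $(A,\cC)$ be generic, and let $u$ be a smooth germ satisfying \eqref{jet}.
Suppose that the Dupin covectors of $u$ lying in $\cC$ are Zariski dense in $Y$.
Then, near the origin, the graph of $u$ is parametrized by
\begin{equation}\label{model}
X\longmapsto\frac{\bigl(X+\beta(X),\ \alpha(X,X)\bigr)}{1+\ell(X)+S(X)},
\end{equation}
with $\ell,\beta,S$ as in Proposition \ref{lin}. In particular, it is a piece of a
Veronese projection of $\mathbb{FP}^k$.
\end{theorem}

\begin{proof}
Any map \eqref{model} is a Veronese projection written in the chart $[1:X]$. Near
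the origin its image is the graph of a germ $\tilde u$ satisfying \eqref{jet}. Fix
such a germ and put $w=u-\tilde u$. In the ring of complex-valued smooth germs, let
$\fa$ be the ideal generated by the second derivatives of the components of $w$.
Its elements vanish at the origin. Congruences below are modulo $\fa$.

Let $y_0\in\cC$ be a Dupin covector, with associated germ $y=y(x)$. Take a nonzero
$v_0\in E_{y_0}$, null if $m>1$. Extend it to a smooth section $v=v(x)$ of
$\ker D^2u_y\otimes\C$, null for $D^2u_e$ if $m>1$. We claim that
\begin{equation}\label{exact}
\begin{array}{ll}
D^3w_y(v,v,v)\equiv0,&\text{if }m=1,\\[2pt]
D^3w(v,v,v)\equiv0\quad\text{and}\quad D^2w_y(v,v)\in\fa^2,&\text{if }m>1.
\end{array}
\end{equation}

Consider $L=(D^2u_e)^{-1}D^2u_y$ and
$\tilde L=(D^2\tilde u_e)^{-1}D^2\tilde u_y$, both equal to $A_{y_0}$ at the
origin. Let $\pi$ and $\tilde\pi$ be their spectral projections for the $m$
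eigenvalues near zero. These projections depend smoothly on the operator, so
Hadamard's lemma gives $\tilde L\equiv L$ and $\tilde\pi\equiv\pi$. By Lemma
\ref{ver}, the $m$ small eigenvalues of $\tilde L$ have a common value $\kappa$,
and
\[
m\kappa=\tr(\tilde L\tilde\pi)\equiv\tr(L\pi)=0.
\]
Put $\tilde y=y-\kappa e$ and $\tilde v=\tilde\pi v$. Then $\tilde y\equiv y$ and
$\tilde v\equiv v$. Moreover, $\tilde v$ lies in the kernel of
$D^2\tilde u_{\tilde y}$, and $\tilde u$ satisfies (D) at $(x,\tilde y)$ by Lemma
\ref{ver}.

If $m=1$, we obtain \eqref{exact} by subtracting the two conditions (D). If $m>1$,
condition (D) says that the cubic form $D^3\tilde u$ is divisible on
$\ker D^2\tilde u_{\tilde y}$ by the quadratic form $D^2\tilde u_e$. The quotient
depends smoothly on $x$, and
$D^2\tilde u_e(\tilde v,\tilde v)\equiv D^2u_e(v,v)=0$. Hence
$D^3\tilde u(v,v,v)\equiv0=D^3u(v,v,v)$. Finally, $D^2u_y(v,v)=0$, while
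\[
D^2\tilde u_y(v,v)=D^2\tilde u_{\tilde y}(v-\tilde v,v-\tilde v)
+\kappa\,D^2\tilde u_e(v,v)\in\fa^2.
\]
This proves the claim.

Suppose that $w=H+O(|x|^{j+1})$, with $H$ homogeneous of degree $j\geq3$. The
elements of $\fa$ are then $O(|x|^{j-2})$. The lowest order terms of \eqref{exact}
show that $H$ satisfies \eqref{L} at $y_0$, so Proposition \ref{lin} applies to
$H$.

On the other hand, inverting the first component of \eqref{model} shows that the
cubic term of $\tilde u$ is $\ell(x)\alpha(x,x)-2\alpha(x,\beta(x))$. It also shows
that $S$ contributes $S(x)\alpha(x,x)$ to the quartic term. Start with
$\ell,\beta,S$ all zero. Proposition \ref{lin} for $j=3$ gives $\ell$ and $\beta$
such that $w=O(|x|^4)$. Applied again for $j=4$, it gives $S$ such that
$w=O(|x|^5)$.

It remains to see that this $w$ vanishes. Differentiate the third order relations
in \eqref{exact} twice, and the second order relation three times. We obtain linear
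equations with smooth coefficients of the form
\[
\sigma(x)\bigl(D^5w\bigr)=\tau(x)\bigl(D^2w,D^3w,D^4w\bigr).
\]
Any fifth derivatives coming from $\fa^2$ have coefficients vanishing at the
origin, and we include them in $\sigma$. As $y_0$ and $v_0$ vary, the common kernel
of the maps $\sigma(0)$ consists of the real quintics satisfying \eqref{L}. By
Proposition \ref{lin} it is zero. Finitely many of the $\sigma(x)$ are therefore
jointly injective near the origin, and so
\[
|D^5w|\leq C\bigl(|D^2w|+|D^3w|+|D^4w|\bigr)
\]
there. The $4$-jet of $w$ at the origin is zero. Gronwall's inequality along rays
now gives $w=0$.
\end{proof}

\subsection{Proofs of Theorems \ref{main}, \ref{taut} and \ref{umb}}

\begin{proof}[Proof of Theorems \ref{main} and \ref{umb}]
In the case of Theorem \ref{main} put $\F=\R$ and $k=n$. In both cases $f$ is then
weakly $k$-umbilical and $\F$-generic at a point $x$. Near $f(x)$, write the image
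in $\R^{n+p+1}$ as the graph of a germ $u$ from $T=T_xM$ to the Euclidean normal
space $W$. Identify $y=(\xi,\mu)$ with the covector $2\la\xi+\mu f(x),\cdot\ra$.
Then \eqref{jet} holds with $A_y=A_\xi-\mu I$. We take $e=(0,-1)$ and
$\cC=W^*_\C$.

By \eqref{Fgen}, $A_\xi$ has $k$ eigenvalues of multiplicity $m$ for all $\xi$ in a
dense open subset of $N_fM(x)$. The corresponding real points $(\xi,\mu)$ of $Y$
lie in $Y^\circ$, and they are Zariski dense in the irreducible hypersurface $Y$.
We check that they are Dupin covectors, assuming as we may that $|\xi|=1$.

Since $f$ is weakly $k$-umbilical, all multiplicities remain equal to $m$ near
$(x,\xi)$ in the unit normal bundle. So $\mu$ extends to a smooth principal
curvature there, and an $m$-dimensional curvature submanifold $\Sigma$ of $\mu$
passes through each nearby point of that bundle. If $m=1$, then $\mu$ is constant
on $\Sigma$ by hypothesis. If $m>1$, the Codazzi equation implies that $\mu$ is
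constant on $\Sigma$ and that $f(\Sigma)$ is an open subset of a round sphere. For
these facts see Reckziegel \cite{Re}. By the Weingarten formula, the Euclidean
normal vector $\xi+\mu f$ is constant along $\Sigma$. A hyperplane orthogonal to it
is therefore tangent along $\Sigma$, and Lemma \ref{contact} gives (D). Extending
$\xi$ to a unit normal field produces the required germ of covectors.

By Theorem \ref{rig} and Lemma \ref{sph}(i), a neighborhood of $x$ is mapped onto a
piece of a spherical Veronese projection $\varphi$. This is the direct statement of
Theorem \ref{umb}.

For Theorem \ref{main} we use that a Dupin immersion is real analytic for a
suitable analytic structure on $M$ \cite{Wi}. It follows that $f(M)$ lies in the
Zariski closure $Z$ of $\varphi(\mathbb{RP}^n)$. A proper algebraic subset of $Z$
has dimension less than $n$. By Lemma \ref{sph}(iii), $f$ thus maps a dense subset
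of $M$ into the compact set $\varphi(\mathbb{RP}^n)$. Hence
$f(M)\subset\varphi(\mathbb{RP}^n)$.

For the converses, consider a piece of a spherical Veronese projection. By the
proof of Lemma \ref{ver}, each principal space $\ker(A_\xi-\mu I)$ has dimension
divisible by $m$, so there are at most $k$ of them. It is also the tangent space of
a submanifold of critical points of the corresponding height function. As in the
proof of Lemma \ref{contact}, the third derivative of that function vanishes on
every principal vector $v$. This means that $\la(\nabla_v\mathrm{II})(v,v),\xi\ra=0$,
where $\mathrm{II}$ is the second fundamental form. Along a curvature submanifold
the left-hand side equals $|v|^2d\mu(v)$, so the piece is Dupin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{taut}]
A compact taut submanifold is Dupin \cite{Pi2} and real analytic \cite{Ch,Wi}. By
the preceding proof, $M$ contains a piece of a spherical Veronese projection
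$\varphi$. By analytic continuation, $\varphi$ maps all of $\mathbb{RP}^n$ into
$M$. By Lemma \ref{sph}(ii), each point of the piece is a regular value with a
single preimage. Thus $\varphi:\mathbb{RP}^n\to M$ has degree one modulo $2$. It is
therefore onto, and surjective on homology with coefficients in $\mathbb{Z}_2$.

At the generic point some real $A_\xi-\mu I$ is nondegenerate of index one. After a
small perturbation, we get a Morse height function with a critical point of index
one. Tautness gives $H_1(M;\mathbb{Z}_2)\neq0$. Since a projective line generates
$H_1(\mathbb{RP}^n;\mathbb{Z}_2)$, no line is contained in a fiber of $\varphi$. By
Lemma \ref{sph}(ii), $\varphi$ is a diffeomorphism onto $M$.

Conversely, an injective spherical Veronese projection of $\mathbb{FP}^k$ is an
embedding, again by Lemma \ref{sph}(ii). Its height functions are Rayleigh
quotients $q/q_0$. When nondegenerate, these have exactly $k+1$ critical points.
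\end{proof}

\subsection{Proofs of Theorems \ref{hyp} and \ref{tight}}

\begin{proof}[Proof of Theorem \ref{hyp}]
In an affine chart of $\mathbb{P}(\R^{d+3}_2)$ centered at $[z(x)]$, write the
image of $[z]$ as a graph over its tangent space $T$. The Lie metric identifies the
space $W^*$ of tangent hyperplanes with the orthogonal complement of $z(x)$ and
$z_*T_xM$. Put $e=-z(x)$. The Hessian of $\la e,z\ra$ at $x$ is the positive
definite form $\la z_*\cdot,z_*\cdot\ra$, and we use it, suitably scaled, as the
inner product of $T$. On $W^*$ the Lie metric has radical $\R e$, and it has
signature $(\nu+1,1)$ on a complement. Hence $\cC$ is a cone of the second type
allowed in Subsection \ref{alg}, with $\F=\R$ and $k=n$.

Let $[K]$ be a simple curvature sphere. By the contact condition, every point of a
line of $\lambda$ is orthogonal to $z$ and to its derivatives. Now $[K]$ is
constant along its lines of curvature, and these project to regular curves in $M$.
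The hyperplane $K^\perp$ is thus tangent to $[z]$ along such a curve, and the
Hessian of $\la K,z\ra$ is singular there. On each line of $\lambda$, the $n$
simple curvature spheres account in this way for $n$ distinct eigenvalues of an
$n\times n$ matrix. Each kernel is therefore one-dimensional, and Lemma
\ref{contact} gives (D).

Composing $K$ with local sections of the projection onto $M$, we conclude that all
nonzero multiples of its values on the leaf over $x$ are Dupin covectors. As
$\lambda$ is an immersion and this leaf has dimension $\nu$, they project modulo
$e$ onto an open subset of the real null cone. They are consequently Zariski dense
in $Y$, and Theorem \ref{rig} applies. The identity $\la q,q\ra=0$ holds on an open
set, hence everywhere.

Conversely, on the envelope of a spacelike piece of $[q]$, the curvature sphere
$[q]$ is constant along the fibers of the projection to $\mathbb{RP}^n$. The other
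curvature spheres are the points $[y]$ of each line at which $A_y$ is singular. If
the kernel is one-dimensional, then $y^\perp$ is tangent along a projective line,
by the proof of Lemma \ref{ver}. The lines of $Q^{d+1}$ joining $[y]$ to the image
of that projective line form a line of curvature of the envelope, along which $[y]$
is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tight}]
Write the image near $f(x)$ as the graph of $u$ over $T_xM$. Choose $e$ with
$D^2u_e(0)$ positive definite, give $T_xM$ the inner product for which $A_e=I$, and
take $\cC=W^*_\C$.

We use an observation that goes back to Kuiper \cite{Ku}. A strict local minimum of
a height function is an isolated point of its sublevel set. By the two-piece
property, it is a global minimum. So the hyperplane determined by $(x',y)$ supports
$f(M)$ whenever $D^2u_y(x')$ is positive definite. Replacing $y$ by
$y+\varepsilon e$ and letting $\varepsilon\to0$, we get the same when $D^2u_y(x')$
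is positive semidefinite. At a minimum the cubic term vanishes on the kernel of the
Hessian. Thus (D) holds whenever $D^2u_y(x')$ is positive semidefinite of corank
one.

Suppose that $A_{y_0}$ is positive semidefinite of corank one. The least eigenvalue
$\kappa(x')$ of $D^2u_{y_0}(x')$ relative to $D^2u_e(x')$ is then smooth near the
origin. The germ $y_0-\kappa(x')e$ shows that $y_0$ is a Dupin covector. Since
$\codim Y_2\geq3$, a general real line parallel to $e$ contains such a $y_0$. These
covectors are therefore Zariski dense in $Y$, and Theorem \ref{rig} applies.
\end{proof}

\subsection{Two examples}

\begin{example}\label{ex1}
Let $2\leq r\leq n$, and let $a_0,\dots,a_n$ be unit vectors in $\R^r$, any $r+1$
of which are affinely independent. Define
\[
\varphi[v]=\frac1{|v|^2}\Bigl(\sum_iv_i^2a_i,\
\bigl(|a_i-a_j|\,v_iv_j\bigr)_{i<j}\Bigr).
\]
Expanding the square shows that $|\varphi|=1$. For $|v|=1$, the products $v_iv_j$
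determine $[v]$ when $v$ has at least three nonzero coordinates, and together with
the first component they determine it in the remaining cases. By Theorem
\ref{taut}, $\varphi$ is a taut embedding of $\mathbb{RP}^n$. It is substantial,
with codimension $n(n-1)/2+r-1$ in the sphere. For $r<n$ this is smaller than the
codimension of the standard embedding.

We claim that $\varphi$ is generic everywhere if $r\geq7$. The kernel of the linear
projection consists of the diagonal tensors $(d_i)$ with $\sum d_i=0$ and
$\sum d_ia_i=0$. Its nonzero complex elements have rank at least $r+2$. Their
images in the symmetric square of $T_\C=\C^{n+1}/\C v$ have rank at least $r$, and
these images make up the annihilator of the family $\{A_y\}$. If $K\subset T_\C$
has dimension $j\leq3$, then all tensors in the symmetric product $K\cdot T_\C$
have rank at most $6$. The $jn-j(j-1)/2$ linear conditions $A_yK=0$ are therefore
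independent. So $Y_j$ is the image of a vector bundle over the Grassmannian of
$j$-planes. It is irreducible and has codimension at least $j(j+1)/2$, which proves
the claim.
\end{example}

\begin{example}\label{ex2}
The submanifold $\{a\otimes b:a,b\in\Sp^2\}\cong(\Sp^2\times\Sp^2)/\pm$ of $\Sp^8$
is taut \cite{TK}. Its shape operators are the matrices
$\left(\begin{smallmatrix}0&Z\\ Z^t&0\end{smallmatrix}\right)$, where $Z$ is an
arbitrary $2\times2$ matrix. Their eigenvalues are
$\pm\sqrt{\rho_1}\pm\sqrt{\rho_2}$, where $\rho_1,\rho_2$ are quadratic forms of
rank two in independent variables. Hence $Y_1$ is irreducible. Moreover,
$Y_3=\{0\}$ has codimension five. But $Y_2$ contains $\{\mu=\det Z=0\}$ and has
codimension two. This manifold is not diffeomorphic to $\mathbb{RP}^4$. By the
proof of Theorem \ref{taut}, it contains no piece of a Veronese projection of
$\mathbb{RP}^4$.
\end{example}

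\begin{thebibliography}{99}

\bibitem{BV} W. Bruns and U. Vetter, \emph{Determinantal rings}, Lecture Notes in
Math. 1327, Springer, 1988.

\bibitem{CW} S. Carter and A. West, \emph{Tight and taut immersions}, Proc. London
Math. Soc. 25 (1972), 701--720.

\bibitem{Ce1} T. E. Cecil, \emph{Lie sphere geometry}, 2nd ed., Springer, 2008.

\bibitem{Ce2} T. E. Cecil, \emph{Taut and Dupin submanifolds (updated version)},
arXiv:2609.12152.

\bibitem{CCJ} T. E. Cecil, Q.-S. Chi and G. R. Jensen, \emph{Dupin hypersurfaces
with four principal curvatures II}, Geom. Dedicata 128 (2007), 55--95.

\bibitem{CJ} T. E. Cecil and G. R. Jensen, \emph{Dupin hypersurfaces with three
principal curvatures}, Invent. Math. 132 (1998), 121--178.

\bibitem{Ch} Q.-S. Chi, \emph{Taut submanifolds are algebraic}, arXiv:1102.1704.

\bibitem{DFT} M. Dajczer, L. A. Florit and R. Tojeiro, \emph{Reducibility of Dupin
submanifolds}, Illinois J. Math. 49 (2005), 759--791.

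\bibitem{DF} A. J. Di Scala and G. Machado de Freitas, \emph{Spherical 2-Dupin
submanifolds}, arXiv:1607.08153.

\bibitem{GN} T. H. Gulliksen and O. G. Neg\aa rd, \emph{Un complexe r\'esolvant
pour certains id\'eaux d\'eterminantiels}, C. R. Acad. Sci. Paris S\'er. A 274
(1972), 16--18.

\bibitem{JP} T. J\'ozefiak and P. Pragacz, \emph{Ideals generated by Pfaffians},
J. Algebra 61 (1979), 189--198.

\bibitem{Ku} N. H. Kuiper, \emph{On convex maps}, Nieuw Arch. Wisk. 10 (1962),
147--164.

\bibitem{Kz} R. E. Kutz, \emph{Cohen--Macaulay rings and ideal theory in rings of
invariants of algebraic groups}, Trans. Amer. Math. Soc. 194 (1974), 115--129.

\bibitem{La} J. M. Landsberg, \emph{Differential geometry of submanifolds of
projective space}, arXiv:math/0609507.

\bibitem{LMR} J. M. Landsberg, L. Manivel and N. Ressayre, \emph{Hypersurfaces with
degenerate duals and the geometric complexity theory program}, Comment. Math. Helv.
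88 (2013), 469--484.

\bibitem{LP} J. A. Little and W. F. Pohl, \emph{On tight immersions of maximal
codimension}, Invent. Math. 13 (1971), 179--204.

\bibitem{NT} R. Niebergall and G. Thorbergsson, \emph{Tight immersions and local
differential geometry}, arXiv:dg-ga/9702007.

\bibitem{Pi1} U. Pinkall, \emph{Dupin'sche Hyperfl\"achen in $E^4$}, Manuscripta
Math. 51 (1985), 89--119.

\bibitem{Pi2} U. Pinkall, \emph{Curvature properties of taut submanifolds}, Geom.
Dedicata 20 (1986), 79--83.

\bibitem{Re} H. Reckziegel, \emph{On the eigenvalues of the shape operator of an
isometric immersion into a space of constant curvature}, Math. Ann. 243 (1979),
71--82.

\bibitem{Sa} T. Sasaki, \emph{On the Veronese embedding and related system of
differential equations}, in: Global differential geometry and global analysis,
Lecture Notes in Math. 1481, Springer, 1991, 210--247.

\bibitem{TK} M. Takeuchi and S. Kobayashi, \emph{Minimal imbeddings of $R$-spaces},
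J. Differential Geom. 2 (1968), 203--215.

\bibitem{Wi} S. Wiesendorf, \emph{Analyticity and tautness of smooth Dupin
submanifolds}, arXiv:2610.04679.

\bibitem{LC} \emph{On the geometry of proper Dupin hypersurfaces with constant Lie
curvatures}, preprint, arXiv:2612.41237.

\end{thebibliography}
\end{document}
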